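\documentclass[a4paper,11pt]{article}
\usepackage{times,fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\med}{med}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{The Optimal Proportionality Guarantee for Continuous\\ Truthful Budget Aggregation with Three Projects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider strategic voters with $\ell_1$ preferences who divide a budget among three projects. A mechanism is $\alpha$-approximate if its outcome is always within $\ell_1$ distance $\alpha$ of the mean proposal. Caragiannis, Christodoulou and Protopapas gave a truthful $(2/3+10^{-5})$-approximate mechanism and asked whether $2/3$ can be beaten. Later work showed that exactly $2/3$ is optimal among truthful mechanisms that are continuous, anonymous and neutral.

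We determine the optimal guarantee among all continuous truthful mechanisms: it is $16/27\approx0.593$. We give a truthful, continuous, anonymous, unanimous and proportional mechanism that is $16/27$-approximate for every number $n$ of voters. We then prove that, for $n\ge128$, no continuous truthful mechanism is better than $\frac{16}{27}(1-\frac2n)$-approximate. The lower bound is topological and assumes neither anonymity, neutrality nor unanimity.
\end{abstract}

\section{Introduction}

A town has to split its yearly budget among schools, parks and roads, and each resident submits the division she likes best. Averaging the proposals gives every resident control of an equal part of the money. The average is therefore a natural fairness benchmark, known as the \emph{proportional division}. It also rewards exaggeration. A resident who wants slightly more for parks than the average provides may gain by asking that parks get everything.

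Suppose that voters rank divisions by their $\ell_1$ distance from their favorite one. Freeman et al.~\cite{FPPV} showed that many truthful mechanisms then exist. Their \emph{moving phantom mechanisms} give each project the median of the proposals and of $n+1$ auxiliary values, which are raised until the budget is exhausted. Caragiannis, Christodoulou and Protopapas~\cite{CCP} proposed to compare truthful mechanisms by their \emph{$\ell_1$-loss}, the distance between the outcome and the proportional division. Their main theorem, proved with the help of a solver, is that the Piecewise Uniform mechanism has loss at most $2/3+10^{-5}$ for three projects. They also proved lower bounds of $2/3$ for moving phantom mechanisms and $1/2$ for all truthful mechanisms, and asked whether some truthful mechanism does better than $2/3$.

Two later results support the value $2/3$. Freeman and Schmidt-Kraepelin~\cite{FS} attained it exactly with the Ladder mechanism. De Berg et al.~\cite{BFSU} extended the lower bound to all truthful mechanisms that are continuous, anonymous and neutral. To our knowledge, these are the best published bounds for three projects.

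\subsection{Our Contribution}

We show that the optimal guarantee of a continuous truthful mechanism for three projects is exactly $16/27$.

For the upper bound, we introduce the \emph{Cyclic Overflow} mechanism. It arranges the projects on a cycle and gives each a cap, computed as a generalized median. Each voter pays her share of the budget into the projects according to a cyclic rule, and money in excess of a cap flows to the next project. The mechanism is truthful, continuous, anonymous, unanimous and proportional, and its loss is at most $16/27$ for every $n$ (Theorems~\ref{thm:axioms}--\ref{thm:upper}). This answers the question of~\cite{CCP}. By~\cite{BFSU} such a mechanism cannot be neutral. Ours commutes with rotations of the cycle, so it favors no project.

We then show that the constant cannot be improved. For $n\ge128$, every continuous truthful mechanism has loss at least $\frac{16}{27}(1-\frac2n)$ on some profile (Theorem~\ref{thm:lower}). No other axiom is assumed. The proof does use continuity, and we leave open whether the same lower bound holds for discontinuous mechanisms.

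With three projects, the $\ell_\infty$ distance between divisions is half their $\ell_1$ distance. Hence the optimal \emph{project fairness} guarantee, in the sense of~\cite{FS}, is $8/27$ for continuous truthful mechanisms. The Ladder mechanism achieves $1/3$.

\subsection{Further Related Work}

Moving phantom mechanisms extend the generalized median rules of Moulin~\cite{Moulin}. Our caps are rules of this kind, and when they do not cover the budget we complete them with moving phantoms. Truthful mechanisms outside the moving phantom class appear in~\cite{BFSU,BGSS}. Bei et al.~\cite{Bei} give a truthful, Pareto efficient and individually fair rule for two voters and three projects.

Letting each voter pay an equal share only into projects that she does not find overfunded is the idea behind the \emph{decomposability} of Cembrano et al.~\cite{CFSU} and the budget-aggregation games of Becker et al.~\cite{Becker}. Cembrano et al.\ show that no neutral decomposable mechanism is truthful. Our payment rule is a cyclic refinement of this idea, to which we add caps and overflows.

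Our lower bound uses option sets, a standard tool in the study of strategy-proofness~\cite{BP}. Topological arguments about continuous aggregation rules go back to Chichilnisky~\cite{Chi}. Our encoding of coalitions by points of a sphere comes from the usual proof of the Hobby--Rice theorem; see~\cite{Mat}.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} defines and analyzes the mechanism, and Section~\ref{sec:lower} proves the matching lower bound. Open problems appear in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

There are $n$ voters, forming the set $[n]$, and three projects. Project indices are read modulo $3$. A \emph{division} is a point of $\D=\{x\in[0,1]^3:x_1+x_2+x_3=1\}$. We write $e_1,e_2,e_3$ for the vertices of $\D$ and $c=(\frac13,\frac13,\frac13)$ for its center. Let $d$ be the $\ell_1$ distance and $\norm{\cdot}$ the $\ell_\infty$ norm. For $v,x\in\D$, the three coordinates of $v-x$ sum to zero, so
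\begin{equation}\label{eq:norms}
d(v,x)=2\sum_j\max\{v_j-x_j,0\}=2\sum_j\max\{x_j-v_j,0\}=2\norm{v-x}.
\end{equation}

A \emph{profile} $\V=(v_1,\dots,v_n)\in\D^n$ lists the reports, and $v_{i,j}$ is the amount that voter $i$ proposes for project $j$. A \emph{mechanism} is a map $f:\D^n\to\D$.

\begin{definition}[Truthfulness~\cite{FPPV}]
A mechanism $f$ is \emph{truthful} if $d(v_i,f(\V))\le d(v_i,f(\V'))$ whenever $\V'$ differs from $\V$ only in the report of voter $i$.
\end{definition}

\begin{definition}[$\ell_1$-loss~\cite{CCP}]
The \emph{proportional division} of $\V$ is $\bar\V=\frac1n\sum_iv_i$. The \emph{loss} of $f$ on $\V$ is $\ell(\V)=d(f(\V),\bar\V)$. The mechanism is \emph{$\alpha$-approximate} if $\ell(\V)\le\alpha$ for all $\V$.
\end{definition}

A mechanism is \emph{anonymous} if it is invariant under permutations of the voters, and \emph{neutral} if it commutes with permutations of the projects. It is \emph{unanimous} if $f(v,\dots,v)=v$ for all $v$. It is \emph{proportional} if $f(\V)=\bar\V$ whenever every report is a vertex of $\D$.

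We use the following standard properties of generalized medians.

\begin{lemma}\label{lem:median}
Let $\mu$ be the median of $n$ real reports and of phantom values $y_0\le\dots\le y_n$.
\begin{enumerate}
\item[(a)] If $s\ge\mu$ and exactly $k$ reports exceed $s$, then $y_k\le s$.
\item[(b)] If $s\le\mu$ and exactly $k$ reports are at least $s$, then $y_k\ge s$.
\item[(c)] Changing a report that is larger than $\mu$ cannot raise the median. Changing a report that is smaller than $\mu$ cannot lower it.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then $k$ reports and $n+1-k$ phantoms exceed $\mu$. If (b) fails, then $n-k$ reports and $k+1$ phantoms are below $\mu$. Both are impossible for the median of $2n+1$ values. In the first case of (c), at least $n+1$ values are at most $\mu$ and none of them changes. The second case is symmetric.
\end{proof}

\section{Upper Bound}\label{sec:upper}

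\subsection{The Cyclic Overflow Mechanism}

Let $\beta=8/27$, and define the phantom values
\[
y_0=0,\qquad y_k=\max\Big\{0,\,1-\frac{\beta n}{k}\Big\}\quad(0<k<n),\qquad y_n=1 .
\]
They are nondecreasing in $k$. They satisfy $y_k\le k/n$, because $\frac kn(1-\frac kn)\le\frac14<\beta$. For $t\in[0,1]$, put $y_k(t)=(1-t)y_k+tk/n$ and
\[
g_j(t)=\med\big(v_{1,j},\dots,v_{n,j},\,y_0(t),\dots,y_n(t)\big).
\]
Each $g_j(t)$ is nondecreasing in $t$ and jointly continuous in $t$ and $\V$. The \emph{cap} of project $j$ is $u_j=g_j(0)$.

\begin{definition}[Balanced divisions]
A division $x$ is \emph{balanced} for $\V$ if there are payments $p_{i,j}\ge0$, with $\sum_jp_{i,j}=1/n$ for every voter $i$, and overflows $o_j\ge0$, such that for every project $j$:
\begin{enumerate}
\item[(B1)] $p_{i,j}>0$ only if $v_{i,j}\ge x_j$ and $v_{i,j-1}\le x_{j-1}$;
\item[(B2)] $x_j=P_j+o_{j-1}-o_j$, where $P_j=\sum_ip_{i,j}$;
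\item[(B3)] $x_j\le u_j$, with equality if $o_j>0$.
\end{enumerate}
\end{definition}

By (B1), a voter with $v_{i,j}>x_j$ pays nothing to project $j+1$, and a voter with $v_{i,j-1}<x_{j-1}$ pays nothing to project $j-1$. Therefore
\begin{equation}\label{eq:forced}
v_{i,j}>x_j\ \text{ and }\ v_{i,j-1}<x_{j-1}\quad\Longrightarrow\quad p_{i,j}=1/n .
\end{equation}

\begin{definition}[The Cyclic Overflow mechanism]
If $u_1+u_2+u_3\le1$, we call the profile \emph{tight}, and the outcome is $g(t^*)$ for any $t^*$ with $\sum_jg_j(t^*)=1$. Otherwise we call the profile \emph{slack}, and the outcome is its balanced division.
\end{definition}

The outcome is coordinatewise at least $u$ on tight profiles and at most $u$ on slack ones.

\begin{example}
Let half of the voters report $e_1$ and the other half report $c$. This is the profile behind the lower bounds of $2/3$ in~\cite{CCP,BFSU}. The caps are $(\frac{11}{27},\frac13,\frac13)$, so the profile is slack. The first half pays $\frac12$ to project~$1$, of which $\frac5{54}$ overflows to project~$2$. The second half pays $\frac{13}{54}$ to project~$2$ and $\frac{14}{54}$ to project~$3$. The outcome is $(\frac{11}{27},\frac13,\frac7{27})$ and the loss is $\frac{14}{27}$.
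\end{example}

We check that the mechanism is well defined. As observed in~\cite{FPPV,CCP}, we have $\sum_jg_j(1)\ge1$. Indeed, otherwise every voter $i$ has a project $j$ with $v_{i,j}>g_j(1)$. By Lemma~\ref{lem:median}(a), at most $ng_j(1)$ voters have this property for a given $j$, which accounts for fewer than $n$ voters. So $t^*$ exists on tight profiles. Since the $g_j$ are monotone, its choice does not affect the outcome. Slack profiles are handled by the next two lemmas.

\begin{lemma}\label{lem:exist}
If $u_1+u_2+u_3\ge1$, there is a balanced division, with overflows in $[0,2]$.
\end{lemma}

\begin{proof}
Given $P\in\D$, start with the amount $P_j$ in project $j$. To \emph{drain} project $j$ means to move whatever it holds above $u_j$ to project $j+1$. Drain the projects in the order $1,2,3,1,2$. Let $\sigma(P)\in\D$ be the result, and let $o_j\le2$ be the total amount that left project $j$. The map $\sigma$ is continuous.

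At the end, projects $1$ and $2$ respect their caps. If project $3$ did not, then the fifth step, and hence also the fourth, moved a positive amount. Projects $1$ and $2$ would then be at their caps, and the total would exceed $u_1+u_2+u_3\ge1$, which is impossible. Moreover, a project that has passed money on never falls below its cap. So $\sigma(P)$ satisfies (B2) and (B3).

For $x\in\D$, let $\Gamma(x)\subseteq\D$ be the set of vectors $P$ arising from payments that satisfy (B1). Every voter is allowed to pay to some project. This is clear if $v_i=x$. Otherwise $\{j:v_{i,j}\ge x_j\}$ is a nonempty proper subset of the projects, so it contains some $j$ but not $j-1$. Thus $\Gamma$ has nonempty convex values, and its graph is closed. By Kakutani's fixed point theorem, there is a $P$ with $P\in\Gamma(\sigma(P))$. Then $\sigma(P)$ is balanced.
\end{proof}

The following comparison gives uniqueness, and it is also the main step towards truthfulness.

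\begin{lemma}\label{lem:compare}
Let $\V'$ differ from $\V$ at most in the report of voter $i$. Let $x$ and $x'$ be balanced for $\V$ and $\V'$, respectively. Then there are no projects $j,l$ with
\begin{equation}\label{eq:gain}
x'_j>x_j,\qquad x'_l<x_l,\qquad v_{i,j}>x_j,\qquad v_{i,l}<x_l .
\end{equation}
Furthermore, if $\V'=\V$ then $x'=x$.
\end{lemma}

\begin{proof}
Primed quantities refer to $\V'$ and $x'$. Suppose that (\ref{eq:gain}) holds. We first show that $o_j=o'_l=0$. If $o_j>0$, then $u_j=x_j<v_{i,j}$, and Lemma~\ref{lem:median}(c) gives $x'_j\le u'_j\le u_j=x_j$, a contradiction. Next, $v_{i,l}<x_l\le u_l$ gives $u'_l\ge u_l>x'_l$, so $o'_l=0$. Since there are three projects, one of the following two cases applies.

\emph{Case (i): $l=j-1$.} Every voter $h$ with $p'_{h,j}>0$ satisfies $v_{h,j}>x_j$ and $v_{h,j-1}<x_{j-1}$. For $h\ne i$ this follows from (B1) for $x'$, and for $h=i$ it is part of (\ref{eq:gain}). By (\ref{eq:forced}), $P_j\ge P'_j$. Hence
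\[
x_j=P_j+o_l\ge P'_j-o'_j=x'_j ,
\]
a contradiction.

\emph{Case (ii): $j=l-1$.} Every voter $h$ with $p_{h,l}>0$ satisfies $v_{h,l}\ge x_l>x'_l$ and $v_{h,l-1}\le x_{l-1}<x'_{l-1}$. In particular $h\ne i$, so her report is the same in both profiles. By (\ref{eq:forced}), $P'_l\ge P_l$. Hence
\[
x'_l=P'_l+o'_j\ge P_l-o_l=x_l ,
\]
again a contradiction.

Finally, let $\V'=\V$ and $x'\neq x$. Choose $j,l$ with $x'_j>x_j$ and $x'_l<x_l$. Now $x_j<u_j$ and $x'_l<u_l$, so $o_j=o'_l=0$. No report changes, so the reasoning used above for $h\ne i$ applies to all voters and gives the same contradictions.
\end{proof}

\begin{theorem}\label{thm:axioms}
The Cyclic Overflow mechanism is anonymous, unanimous, proportional and continuous.
\end{theorem}

\begin{proof}
Anonymity is immediate. If everyone reports $v$, then $u=v$ because $y_0=0$ and $y_n=1$, so the outcome is $v$. Suppose that $n_j$ voters report $e_j$, where $n_1+n_2+n_3=n$. Then $g_j(t)=y_{n_j}(t)\le n_j/n$. The profile is therefore tight, and the outcome must be $(n_1,n_2,n_3)/n$.

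For continuity, consider first the closed set of profiles with $\sum_ju_j\ge1$. Conditions (B1)--(B3) are preserved under limits, and the payments and overflows can be taken from a compact set. So the unique balanced division, as a function of the profile, has a closed graph and is continuous. The same argument applies to $g(t^*)$ on the closed set where $\sum_ju_j\le1$. On the intersection of the two sets, both functions equal $u$.
\end{proof}

\subsection{Truthfulness}

\begin{theorem}\label{thm:truthful}
The Cyclic Overflow mechanism is truthful.
\end{theorem}

\begin{proof}
Suppose that voter $i$ changes the profile from $\V$ to $\V'$ and the outcome from $x$ to $x'$, with $d(v_i,x')<d(v_i,x)$. By the first two expressions in (\ref{eq:norms}), there are projects $j,l$ satisfying (\ref{eq:gain}). If both profiles are slack, this contradicts Lemma~\ref{lem:compare}. The other three cases follow from Lemma~\ref{lem:median}(c).

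If $\V$ is tight and $\V'$ is slack, then $v_{i,j}>x_j\ge u_j$. Hence $x'_j\le u'_j\le u_j\le x_j$, a contradiction.

If $\V$ is slack and $\V'$ is tight, then $v_{i,l}<x_l\le u_l$. Hence $x'_l\ge u'_l\ge u_l\ge x_l$, a contradiction.

If both are tight, write $x=g(t)$ and $x'=g'(t')$, where $g'$ denotes the medians for $\V'$. Then $g'_j(t)\le x_j<g'_j(t')$ gives $t<t'$, while $g'_l(t)\ge x_l>g'_l(t')$ gives $t>t'$.
\end{proof}

\subsection{The Approximation Guarantee}

\begin{theorem}\label{thm:upper}
For every $n$, the Cyclic Overflow mechanism is $16/27$-approximate.
\end{theorem}

\begin{proof}
Let $x$ be the outcome on $\V$. By (\ref{eq:norms}) and cyclic symmetry, it suffices to show that $|x_1-\bar\V_1|\le\beta$.

Overfunding is bounded much as in~\cite{FS}. On every profile we have $x_1\le g_1(1)$. By Lemma~\ref{lem:median}(b), at least $nx_1$ voters propose at least $x_1$ for project $1$. Thus $x_1-\bar\V_1\le x_1-x_1^2\le1/4<\beta$. For underfunding we distinguish two cases.

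\emph{Case (i): $x_1\ge u_1$.} Let exactly $k$ voters propose more than $x_1$ for project $1$. Then $\bar\V_1-x_1\le\frac kn(1-x_1)$. If $k>0$, Lemma~\ref{lem:median}(a) gives $x_1\ge y_k\ge1-\beta n/k$. So $\bar\V_1-x_1\le\beta$.

\emph{Case (ii): $x_1<u_1$.} The profile is slack and $o_1=0$, so $P_1\le x_1$. Since $v_{i,1}-x_1=(x_2-v_{i,2})+(x_3-v_{i,3})$, every voter satisfies
\[
v_{i,1}-x_1\le x_2\cdot\mathbf 1\{v_{i,2}<x_2\}+x_3\cdot\mathbf 1\{v_{i,1}>x_1\text{ and }v_{i,3}<x_3\}.
\]
By (\ref{eq:forced}), the second indicator equals $1$ for at most $nP_1\le nx_1$ voters. Let $q$ be the fraction of voters with $v_{i,2}\ge x_2$. Averaging over the voters gives
\[
\bar\V_1-x_1\le x_2(1-q)+x_1x_3\le x_2(1-q)+\frac{(1-x_2)^2}{4}.
\]
If $x_2=0$ or $q=1$, this is at most $1/4$. Otherwise, $x_2\le u_2$ and Lemma~\ref{lem:median}(b) give $0<x_2\le y_{qn}=1-\beta/q$. That is, $q\ge\beta/(1-x_2)$, and so
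\[
\bar\V_1-x_1\le\frac{(1+x_2)^2}{4}-\frac{\beta x_2}{1-x_2}
=\beta+\frac{(1-x_2)(1+x_2)^2-4\beta}{4(1-x_2)} .
\]
By the AM--GM inequality, $(2-2x_2)(1+x_2)^2\le(4/3)^3=8\beta$. The last fraction is therefore nonpositive.
\end{proof}

\section{Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $n\ge128$. Every continuous truthful mechanism $f:\D^n\to\D$ has a profile with loss at least $\frac{16}{27}\left(1-\frac2n\right)$.
\end{theorem}

\paragraph{Overview}
We study where a coalition can move the outcome when everybody else reports $c$. If the loss is below the claimed bound, then about $4/9$ of the voters can raise any project above $1/3$. We show that this forces a cyclic structure: coalitions of up to about $5/9$ of the voters can move the outcome only along three segments that start at $c$. The Borsuk--Ulam theorem gives one coalition with this property, and a winding number argument extends it to all others. A second winding number argument then locates a bad profile. Roughly, $3/9$ of its voters report $(1,0,0)$, another $2/9$ report $(\frac23,0,\frac13)$, and the rest report $c$. Project $1$ receives at most $9/27$, although its mean is about $17/27$.

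\medskip
Throughout this section, $f$ is continuous and truthful, $n\ge128$, and $\gamma=\max_\V\norm{f(\V)-\bar\V}$. We assume for contradiction that $\gamma<\frac8{27}(1-\frac2n)$. Let $k=\lfloor3\gamma n/2\rfloor+1$. Then
\begin{equation}\label{eq:k}
\frac{3\gamma n}{2}<k\le\frac{3\gamma n}2+1<\frac{4n+1}{9}\le\frac n2-7 .
\end{equation}
A coalition $S\subseteq[n]$ is \emph{large} if $|S|\ge k$. Our assumptions on $f$ are unaffected by renaming voters or projects.

\subsection{Option Sets}

Let $f_S(v,x)$ be the outcome when the voters of $S$ report $v$ and all others report $x$. We say that $(S,v)$ is \emph{stable at $x$} if $f_S(v,x)=x$. The \emph{option set}
\[
O_S(x)=\{f(\V):v_i=x\text{ for all }i\notin S\}
\]
grows with $S$. It is connected because $f$ is continuous.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(a)] If $f(\V)=x$ and some voters change their reports to $x$, the outcome remains $x$. In particular, if all voters of $S$ report $v$ in $\V$, then $(S,v)$ is stable at $x$. Hence stability passes to subsets of $S$.
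\item[(b)] Fix the reports outside $S$. Among all outcomes that $S$ can induce, the one obtained when all its members report $v$ is nearest to $v$.
\item[(c)] If $S$ is large, then for all $x$ and $j$ there is a $y\in O_S(x)$ with $y_j>1/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
When one voter switches her report to $v$, truthfulness says that the distance of the outcome from $v$ does not increase. Switching voters one at a time proves (a) and (b). For (c), let $y=f_S(e_j,x)$. By (a), $f_S(e_j,y)=y$. In this last profile, the mean of project $j$ exceeds $y_j$ by $\frac{|S|}n(1-y_j)$. This quantity is at most $\gamma<\frac{2k}{3n}$, so $y_j>1/3$.
\end{proof}

We regard $\D$ as a triangle in the plane and use two standard facts. First, the winding number of a loop around a point is invariant under homotopies that avoid the point. Second, if a continuous map from a convex polygon to the plane sends the boundary to a loop with nonzero winding number around a point, then that point is in its image.

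\begin{lemma}\label{lem:winding}
Let $\V(p)$, for $p\in\D$, be a continuous family of profiles such that $\V(p)$ has mean $p$. As $p$ traverses $\partial\D$, the outcome $f(\V(p))$ winds once around $c$. Hence $f(\V(p))=c$ for some $p$.
\end{lemma}

\begin{proof}
If $p_j=0$, then $f_j(\V(p))\le\gamma<1/3$. So the straight-line homotopy from this loop to the identity map of $\partial\D$ avoids $c$.
\end{proof}

For distinct projects $j,l$, define
\[
r_{jl}=c+\tfrac13(e_j-e_l),\qquad K_{jl}=\{y\in\D:y_j>\tfrac13>y_l\}.
\]
For instance, $r_{12}=(\frac23,0,\frac13)$. We often use the following formula and its versions for the other two projects:
\begin{equation}\label{eq:edge}
\norm{v-y}=\max\{y_2,\ v_1-y_1,\ v_3-y_3\}\qquad\text{for }v,y\in\D\text{ with }v_2=0 .
\end{equation}
It holds because $y_1-v_1=(v_3-y_3)-y_2$ and $y_3-v_3=(v_1-y_1)-y_2$.

\begin{lemma}\label{lem:cone}
If $(S,r_{jl})$ is stable at $c$, then $O_S(c)\cap K_{jl}=\emptyset$.
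\end{lemma}

\begin{proof}
Let $(j,l)=(1,2)$ and suppose that $y\in O_S(c)\cap K_{12}$. Put $v^\epsilon=(\frac23+\epsilon,0,\frac13-\epsilon)$ and $y^\epsilon=f_S(v^\epsilon,c)$. For small $\epsilon>0$, formula (\ref{eq:edge}) gives $\norm{v^\epsilon-y}<1/3$. By Lemma~\ref{lem:basic}(b), also $\norm{v^\epsilon-y^\epsilon}<1/3$, and so $y^\epsilon\in K_{12}$. By continuity, $y^\epsilon\to c$ as $\epsilon\to0$, so $y^\epsilon_3>0$ for small $\epsilon$. Then $\norm{r_{12}-y^\epsilon}<1/3=\norm{r_{12}-c}$, which contradicts Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{definition}[Oriented coalitions]
A coalition $S$ is \emph{forward} if $(S,r_{j,j+1})$ is stable at $c$ for all $j$. It is \emph{backward} if $(S,r_{j,j-1})$ is stable at $c$ for all $j$.
\end{definition}

Subsets of forward coalitions are forward. Exchanging the names of two projects exchanges the two notions. So the next lemma also holds for backward coalitions, with $j+1$ in place of $j-1$.

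\begin{lemma}\label{lem:tripod}
Let $T$ be forward.
\begin{enumerate}
\item[(a)] Every point of $O_T(c)$ has the form $c+s(e_j-e_{j-1})$ with $0\le s\le1/3$.
\item[(b)] If $T$ is large, $S\supseteq T$ and $v\in K_{j,j-1}$ for some $j$, then $(S,v)$ is not stable at $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in O_T(c)\setminus\{c\}$, and choose $j$ with $y_j>1/3$. By Lemma~\ref{lem:cone}, $y\notin K_{j,j+1}$. So $y_{j+1}\ge1/3$, and hence $y_{j-1}<1/3$. Since also $y\notin K_{j+1,j-1}$, we get $y_{j+1}=1/3$. This proves (a).

Thus $O_T(c)$ is a connected subset of three segments that meet only at $c$, and it contains $c$. If $T$ is large, Lemma~\ref{lem:basic}(c) shows that it contains a further point of each segment. So $c+s(e_j-e_{j-1})\in O_T(c)\subseteq O_S(c)$ for all small $s>0$. For small $s$, this point is closer than $c$ to a given $v\in K_{j,j-1}$. Now (b) follows from Lemma~\ref{lem:basic}(b).
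\end{proof}

\subsection{Finding an Oriented Coalition}

The next lemma transfers stability from an unknown point to the center.

\begin{lemma}\label{lem:line}
Let $S$ be large, and suppose that $(S,r_{jl})$ and $(S,r_{lj})$ are stable at the same point $z$. Then at least one of them is stable at $c$.
\end{lemma}

\begin{proof}
Let $\{j,l\}=\{1,2\}$.

\emph{Step 1: $z_3=1/3$.} Let $L(y)=\norm{r_{12}-y}+\norm{r_{21}-y}$. By (\ref{eq:edge}),
\[
L(y)\ge\max\{y_1+y_2,\ \tfrac43-y_1-y_2\}=\tfrac23+|y_3-\tfrac13| .
\]
If $y_3\ge1/3$, the two distances in $L(y)$ equal $\frac23-y_1$ and $\frac23-y_2$. In particular, $L(y)=2/3$ when $y_3=1/3$.

By stability and Lemma~\ref{lem:basic}(b), the point $z\in O_S(z)$ minimizes both distances over $O_S(z)$. Suppose that $z_3\ne1/3$. Then $L(z)>2/3$, so $O_S(z)$ misses the line $y_3=1/3$. The set $O_S(z)$ is connected, and by Lemma~\ref{lem:basic}(c) it contains a point with $y_3>1/3$. So all its points, including $z$, have third coordinate above $1/3$. It follows that $z$ maximizes both $y_1$ and $y_2$ over $O_S(z)$. Lemma~\ref{lem:basic}(c) now gives $z_1,z_2>1/3$, which is impossible since $z_3>1/3$.

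Exchanging the names of projects $1$ and $2$ if necessary, we may write $z=(\frac13-s,\frac13+s,\frac13)$ with $0\le s\le\frac13$. We show that $(S,r_{12})$ is stable at $c$, and we may assume that $s>0$.

\emph{Step 2: $f$ is unanimous on the segment $[z,c]$.} Let $\pi(v)=f(v,\dots,v)$. By Lemma~\ref{lem:basic}(b), $\pi(v)$ is a point of the range of $f$ nearest to $v$. It therefore suffices to show that the range contains $[z,c]$. It contains $z$, and it contains $c$ by Lemma~\ref{lem:winding} applied to $\V(p)=(p,\dots,p)$.

The divisions $p^+=(\frac13-s,\frac13,\frac13+s)$ and $p^-=(\frac13,\frac13+s,\frac13-s)$ are at distance $s$ from both $z$ and $c$. Let $p\in\{p^+,p^-\}$ and $q\in\{z,c\}$. For $v$ on the segment $[p,q]$,
\[
\norm{\pi(v)-p}\le\norm{\pi(v)-v}+\norm{v-p}\le\norm{q-v}+\norm{v-p}=s .
\]
Consider the parallelogram with vertices $z,p^+,c,p^-$. The map $\pi$ fixes $z$ and $c$. By the last inequality, it sends the two sides at $p^+$ into the half-plane $y_3\ge1/3$, and the two sides at $p^-$ into the half-plane $y_3\le1/3$. If a point strictly between $z$ and $c$ were outside the range, the image of the boundary would have winding number $\pm1$ around it. The point would then be in the image of $\pi$, a contradiction.

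\emph{Step 3: moving from $z$ to $c$.} For $\tau\in[0,s]$, let $w(\tau)=z+\tau(e_1-e_2)$. Let $R$ be the set of outcomes of profiles in which all voters of $S$ report $r_{12}$, and let $\rho(\tau)=\min_{y\in R}\norm{y-w(\tau)}$. The function $\rho$ is continuous, and $\rho(0)=0$.

Fix $\tau<s$, and put $w=w(\tau)$ and $y=f_S(r_{12},w)$. Lemma~\ref{lem:basic}(b), applied to $[n]\setminus S$, gives $\norm{y-w}=\rho(\tau)$. By Step 2 we have $w\in O_S(w)$, so the same lemma applied to $S$ gives
\[
\norm{r_{12}-y}\le\norm{r_{12}-w}=w_2=\tfrac23-w_1 .
\]
Thus $y-w=(a,-b,b-a)$ with $a,b\ge0$, and $\rho(\tau)=\max\{a,b\}$. For $0\le\epsilon\le\min\{\rho(\tau),s-\tau\}$, we obtain
\[
\rho(\tau+\epsilon)\le\norm{(a-\epsilon,\ \epsilon-b,\ b-a)}\le\rho(\tau).
\]
If $\rho(s)>0$, this inequality fails at the largest $\tau$ with $\rho(\tau)=\rho(s)/2$. So $\rho(s)=0$, that is, $c\in R$. By Lemma~\ref{lem:basic}(a), $(S,r_{12})$ is stable at $c$.
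\end{proof}

For an anonymous mechanism and even $n$, we could obtain the hypothesis of Lemma~\ref{lem:line} by letting two halves of the voters exchange their reports. In general we use the Borsuk--Ulam theorem, which states that every continuous map from the $7$-sphere to $\mathbb R^7$ takes equal values at some pair of antipodal points.

\begin{lemma}\label{lem:BU}
There are two disjoint large coalitions, each of which is forward or backward.
\end{lemma}

\begin{proof}
Consider the sphere $\{\xi\in\mathbb R^8:\sum_h|\xi_h|=n\}$. A point $\xi$ cuts $[0,n]$ into consecutive intervals of lengths $|\xi_1|,\dots,|\xi_8|$. Let $\lambda_i(\xi)$ be the length of the part of $[i-1,i]$ covered by the intervals with $\xi_h>0$. Each $\lambda_i$ is continuous and satisfies $\lambda_i(-\xi)=1-\lambda_i(\xi)$. At most seven voters have $0<\lambda_i(\xi)<1$.

For each project $j$, let $\V^j(\xi)$ be the profile in which voter $i$ reports $\lambda_i(\xi)\,r_{j,j+1}+(1-\lambda_i(\xi))\,r_{j+1,j}$. Since $\D$ is two-dimensional, we may view
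\[
\xi\mapsto\Big(\sum_i\lambda_i(\xi),\ f(\V^1(\xi)),\ f(\V^2(\xi)),\ f(\V^3(\xi))\Big)
\]
as a continuous map to $\mathbb R^7$. Choose $\xi$ so that it takes the same value at $\xi$ and $-\xi$. Then $\sum_i\lambda_i(\xi)=n/2$. So the disjoint coalitions $\{i:\lambda_i(\xi)=1\}$ and $\{i:\lambda_i(\xi)=0\}$ have at least $n/2-7$ voters each, and they are large by (\ref{eq:k}).

Let $S$ be either of them. The profiles $\V^j(\xi)$ and $\V^j(-\xi)$ have the same outcome, and $S$ reports $r_{j,j+1}$ in one and $r_{j+1,j}$ in the other. By Lemma~\ref{lem:basic}(a), the hypothesis of Lemma~\ref{lem:line} holds for every pair of projects.

Draw an arc $j\to l$ whenever $(S,r_{jl})$ is stable at $c$. Every pair of projects is then joined by an arc. No project $j$ has two outgoing arcs. Indeed, every $y\in\D$ with $y_j>1/3$ lies in $K_{j,j+1}\cup K_{j,j-1}$, so two such arcs would contradict Lemmas~\ref{lem:cone} and~\ref{lem:basic}(c). The arcs therefore form a directed triangle.
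\end{proof}

\subsection{All Small Coalitions Have the Same Orientation}

\begin{lemma}\label{lem:complement}
Let $T$ be large and forward, and let $S=[n]\setminus T$. Then $S$ contains no large backward coalition. If $S$ contains a large forward coalition, then $S$ is forward.
\end{lemma}

\begin{proof}
Number the voters so that those of $S$ come first. For $p\in\D\setminus\{e_3\}$, let $a=p_3$ and $\theta=np_1/(p_1+p_2)$, and let $\lambda_i$ be the length of $[i-1,i]\cap[0,\theta]$. Define $\V(p)$ by
\[
v_i=\big((1-a)\lambda_i,\ (1-a)(1-\lambda_i),\ a\big).
\]
In $\V(e_3)$, everybody reports $e_3$. This family is continuous, and $\V(p)$ has mean $p$. By Lemma~\ref{lem:winding}, $f(\V(p))=c$ for some $p$. As $\norm{p-c}\le\gamma<1/3$, we have $0<a<2/3$.

If $\theta\le|S|$, then all voters of $T$ report $(0,1-a,a)\in K_{21}$. This is excluded by Lemmas~\ref{lem:basic}(a) and~\ref{lem:tripod}(b). So $\theta>|S|$, and $(S,v)$ is stable at $c$ for $v=(1-a,0,a)\in K_{12}$. By the backward version of Lemma~\ref{lem:tripod}(b), $S$ contains no large backward coalition.

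If $S$ contains a large forward coalition, then Lemma~\ref{lem:tripod}(b) gives $v\notin K_{13}\cup K_{32}$. This forces $a=1/3$, so $(S,r_{12})$ is stable at $c$. Rotating the projects gives the same conclusion for $r_{23}$ and $r_{31}$.
\end{proof}

From now on, we name the projects so that one of the two coalitions of Lemma~\ref{lem:BU} is forward.

\begin{lemma}\label{lem:all}
Every coalition of at most $n-k$ voters is forward.
\end{lemma}

\begin{proof}
Call a coalition of exactly $k$ voters \emph{good} if both it and its complement are forward. By the first part of Lemma~\ref{lem:complement}, both coalitions of Lemma~\ref{lem:BU} are forward. By the second part, any $k$ voters from one of them form a good coalition.

Let $T$ be good, and let $T'$ be a disjoint coalition of size $k$. Then $T'$ is forward, being a subset of $[n]\setminus T$. Its complement contains $T$, so $T'$ is good by Lemma~\ref{lem:complement}.

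Since $n\ge2k+1$, any two coalitions of size $k$ that differ by the exchange of one voter are both disjoint from a third. Thus such exchanges preserve goodness, and all coalitions of size $k$ are good. Every coalition of at most $n-k$ voters lies in the complement of one of them.
\end{proof}

\subsection{A Profile with Large Loss}

For $0\le a<2/3$, let $q^j(a)=(1-a)e_j+ae_{j+1}$. Note that $q^j(a)\in K_{j,j-1}$.

\begin{lemma}\label{lem:three}
For every $a\in[0,2/3)$, there are disjoint coalitions $G_1,G_2,G_3$ and a profile with outcome $c$ in which the voters of each $G_j$ report $q^j(a)$. Each $G_j$ has at most $k-1$ voters, and together they have at least $n-2$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:all}, \ref{lem:tripod}(b) and~\ref{lem:basic}(a), the outcome differs from $c$ whenever $k$ voters make the same report $q^j(a)$.

For $p\in\D$, cut $[0,n]$ into consecutive intervals $I_1,I_2,I_3$ of lengths $np_1,np_2,np_3$. Let voter $i$ report $\sum_j\lambda_{i,j}\,q^j(a)$, where $\lambda_{i,j}$ is the length of $[i-1,i]\cap I_j$. Denote the outcome by $h_a(p)$. It is jointly continuous in $a$ and $p$. Let $G_j=\{i:\lambda_{i,j}=1\}$. At most two voters belong to no $G_j$.

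If $p\in\partial\D$, then some $I_j$ has length at least $n/2$. So $|G_j|\ge n/2-2\ge k$, and $h_a(p)\ne c$. Hence the winding number of $h_a|_{\partial\D}$ around $c$ does not depend on $a$. For $a=0$ the profile has mean $p$, so this number is $1$ by Lemma~\ref{lem:winding}. Therefore, for every $a$ there is a $p$ with $h_a(p)=c$. At this $p$, no $G_j$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $a\in(1/3,2/3)$ and apply Lemma~\ref{lem:three}. Rotating the projects preserves forwardness, so we may assume that $A=G_1$ has at least $(n-2)/3$ voters. We have $|A|\le k-1\le n-k-1$ and $|G_1\cup G_3|\ge(n-2)-(k-1)$. So we can choose $B\subseteq G_3$ with $|A\cup B|=n-k-1$.

Let the voters of $B$ report $q^3(a)=(a,0,1-a)$, and let the voters outside $A\cup B$ report $c$. If the voters of $A$ report $q^1(a)=(1-a,a,0)$, then the outcome is $c$, by Lemma~\ref{lem:basic}(a). Let $\V$ be the profile in which they report $e_1$ instead, and let $y=f(\V)$.

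We claim that $y_1\le1/3$. The coalition $A\cup B$ is forward by Lemma~\ref{lem:all}, and $y\in O_{A\cup B}(c)$. If $y_1>1/3$, then Lemma~\ref{lem:tripod}(a) gives $y=(\frac13+s,\frac13,\frac13-s)$ with $s>0$. By (\ref{eq:edge}),
\[
\norm{q^1(a)-y}=\max\{\tfrac13-s,\ \tfrac23-a-s,\ a-\tfrac13\}<\tfrac13=\norm{q^1(a)-c}.
\]
This contradicts Lemma~\ref{lem:basic}(b) for the coalition $A$, and proves the claim. Consequently,
\[
n\gamma\ge n\big(\bar\V_1-\tfrac13\big)=\tfrac23|A|+\big(a-\tfrac13\big)|B|\ge\frac{|A|+|A\cup B|}{3}-\big(\tfrac23-a\big)n .
\]
We insert the bounds on $|A|$ and $|A\cup B|$, let $a$ tend to $2/3$, and use (\ref{eq:k}). This gives
\[
3n\gamma\ge\frac{n-2}{3}+n-k-1\ge\frac{4(n-2)}{3}-\frac{3n\gamma}{2}.
\]
Hence $\gamma\ge\frac8{27}(1-\frac2n)$, contrary to our assumption. By (\ref{eq:norms}), the maximum loss of $f$ is $2\gamma$, and the theorem follows.
\end{proof}

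\section{Discussion}\label{sec:discussion}

For three projects, $16/27$ is the smallest $\alpha$ such that continuous truthful $\alpha$-approximate mechanisms exist for every number of voters. Requiring anonymity, unanimity and proportionality in addition does not change this value. Requiring anonymity and neutrality raises it to $2/3$~\cite{FS,BFSU}.

Three questions remain open. The first is whether continuity can be removed from Theorem~\ref{thm:lower}. Without it, we only know that the optimal guarantee lies between the $1/2$ of~\cite{CCP} and $16/27$. The second is the exact optimum for a fixed number of voters, where our bounds differ by $32/(27n)$ for $n\ge128$. The third is the optimum for four or more projects. The proof of Lemma~\ref{lem:compare} uses the fact that any two projects are adjacent on the cycle, so our construction does not extend directly.

\end{document}
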